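\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\rest}{{\upharpoonright}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\dep}{{\rm dep}}
\def\QED{\hspace*{\fill}$\Box$}

\title{{\bf One Source Does Not Yield Two Independent Sequences:\\ A Direct Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random sequence can be split into two independent sequences, but a partially random one need not allow this. Calude and Zimand proved that no pair of Turing reductions turns every sequence of positive constructive Hausdorff dimension into two finitary-independent sequences of super-logarithmic complexity. Their proof combines a two-source extractor with impossibility theorems for dimension extraction. We give a short proof that uses neither. It rests on Chebyshev's inequality and the symmetry of information, and it shows that the reductions already fail on a sequence of dimension $1$. The same argument proves their non-uniform theorems for weak truth-table reductions and extends them to dimension $1$.
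\end{abstract}

\section{Introduction}

Informally, two sequences are independent when knowing one of them does not help to describe the other. Calude and Zimand~\cite{CZ} formalized this idea for arbitrary sequences and asked whether independence can be produced effectively. Their principal answer is negative~\cite[Theorem~4.7]{CZ}. No two Turing reductions produce, from every source of positive dimension, two sequences that have super-logarithmic complexity and are independent, even in the weak sense called finitary-independence. The objective of this paper is to prove that theorem directly.

The proof in~\cite{CZ} passes through randomness extraction. The two outputs are fed to Zimand's two-source extractor~\cite{Zim07}, and the high complexity of the result contradicts a variant of a theorem of Bienvenu, Doty and Stephan~\cite{BDS}. That variant rests in turn on a variant of the finite-injury construction of Nies and Reimann~\cite{NR}. The closest later results that we know also use extractors. Zimand~\cite{Zim10} showed in this way that the independence of finite strings cannot be amplified. Miller~\cite{Mil} built a sequence of dimension $1/2$ that computes nothing of larger dimension. By~\cite{Zim07}, that sequence computes no two finitary-independent sequences of positive dimension.

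We take another approach and make the two outputs dependent by hand. We color the $n$-bit prefixes of each output with $k$-bit strings, and we keep only those sources for which both outputs receive the same incompressible color. The outputs then share about $k$ bits of information, while about a $4^{-k}$ fraction of the sources survive. Random colorings spread the survivors evenly over all source prefixes of length $L$. If $L$ is a large multiple of $k$, the loss of $2k$ bits is too small to harm the dimension. We repeat this step with larger and larger values of $k/\log n$.

Thus no extractor is built, no priority argument is needed, and the only non-trivial fact about complexity that we use is the symmetry of information. We obtain all four impossibility theorems of Calude and Zimand~\cite[Theorems~4.6--4.9]{CZ}. We also obtain them for sources of dimension $1$, a case that we have not found in the literature. The earlier argument does not reach this case, since it needs the extracted sequence to have a higher randomness rate than the source. We do not treat the non-uniform problem for arbitrary Turing reductions, or the positive results of~\cite{CZ}.

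The individual tools are known. Lemma~\ref{l:common} is a standard inequality about common information (see~\cite{SUV}). The collision estimate in Lemma~\ref{l:color} is of the kind used in the Leftover Hash Lemma~\cite{ILL}. Finding a coloring by exhaustive search, so that it has a short description, is a device used in~\cite{Zim07,CZ}. Working inside a closed set of sequences with complex prefixes, which can be approximated well by finitely many cylinders, is an idea from~\cite{NR,Mil}.

\subsection{Preliminaries}

Strings are finite, sequences are infinite, and both are binary. Logarithms are in base $2$. We write $x\rest n$ for the first $n$ bits of $x$. The \emph{cylinder} $[\tau]$ consists of the sequences that extend the string $\tau$, and its \emph{length} is $|\tau|$. The uniform measure on $\zo^\infty$ is denoted $\mu$.

We use the plain complexity $C(\cdot)$ and its conditional version $C(\cdot\mid\cdot)$. Fewer than $2^{t+1}$ strings have complexity below $t$, and for every $k$ some $k$-bit string has complexity at least $k$. The Symmetry of Information Theorem~\cite{ZL} gives, for strings $w$ and $u$ of length at most $n$, where $n\geq 2$,
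\begin{equation}\label{e:sym}
C(wu)\geq C(w)+C(u\mid w)-O(\log n).
\end{equation}

The (constructive Hausdorff) dimension of $x$ is $\dim(x)=\liminf_\ell C(x\rest\ell)/\ell$. For integers $j,N\geq1$, consider the closed set
\[
G(j,N)=\{x \mid C(x\rest\ell)\geq(1-1/j)\ell \mbox{ for all } \ell\geq N\}.
\]
Counting the strings of low complexity gives
\begin{equation}\label{e:tail}
1-\mu(G(j,N))\leq\sum_{\ell\geq N}2^{1-\ell/j}=\frac{2^{1-N/j}}{1-2^{-1/j}}.
\end{equation}
In particular, $\mu$-almost every sequence has dimension $1$.

For a Turing reduction $f$, the sequence computed with oracle $x$ is $f(x)$. It \emph{exists} if all its bits are defined. In a \emph{wtt-reduction}, the oracle positions queried are bounded by a computable function of the input.

We put $\dep(u,v)=C(u)+C(v)-C(uv)$. Following~\cite{CZ}, sequences $y$ and $z$ are \emph{finitary-independent} if $\dep(y\rest n,z\rest m)\leq O(\log n+\log m)$, where the constant may depend on $y$ and $z$. We need only the case $m=n$. A sequence $y$ is \emph{C-superlogarithmic} if, for each $c$, we have $C(y\rest n)>c\log n$ for all sufficiently large $n$.

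\section{If the reductions are fixed}

The following task for a pair of reductions $f_1,f_2$ was posed in~\cite{CZ}.

\smallskip
TASK B: whenever $\dim(x)>0$, the sequences $f_1(x)$ and $f_2(x)$ must
\begin{itemize}
\item[(a)] exist,
\item[(b)] be C-superlogarithmic, and
\item[(c)] be finitary-independent.
\end{itemize}

\begin{theorem}{\rm \cite[Theorem~4.7]{CZ}}\label{t:main}
TASK B cannot be accomplished by any pair of Turing reductions.
\end{theorem}

The special case in which $f_1$ is the identity is~\cite[Theorem~4.6]{CZ}, because a sequence of positive dimension is C-superlogarithmic. Since $\mu$-almost every sequence has dimension $1$, Theorem~\ref{t:main} follows from the next statement.

\begin{theorem}\label{t:strong}
Let $f_1$ and $f_2$ be Turing reductions such that, for $\mu$-almost every $x$, the sequences $f_1(x)$ and $f_2(x)$ exist and are C-superlogarithmic. Then there is an $x$ with $\dim(x)=1$ for which $f_1(x)$ and $f_2(x)$ exist and are not finitary-independent.
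\end{theorem}

The proof needs two facts about strings, which we establish first.

\subsection{Producing dependence: the finite case}

Two strings are dependent if the same complex string can be obtained cheaply from each of them.

\begin{lemma}\label{l:common}
Let $u,v,w$ be strings of length at most $n$, where $n\geq2$. If $C(w\mid u)\leq t$ and $C(w\mid v)\leq t$, then $\dep(u,v)\geq C(w)-O(t+\log n)$.
\end{lemma}

{\em Proof}. We have $C(wu)\leq C(u)+O(t+\log n)$. By~(\ref{e:sym}),
\[
C(w)+C(u\mid w)\leq C(u)+O(t+\log n).
\]
We can describe $uv$ by describing $v$, then $w$ given $v$, and then $u$ given $w$. Hence
\[
C(uv)\leq C(v)+C(u\mid w)+O(t+\log n).
\]
Adding the two inequalities gives the result.~\QED

\medskip

The next lemma makes two functions of the source agree on any prescribed color, evenly across all cylinders of length $L$. Nothing is assumed about how the two functions are correlated.

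\begin{lemma}\label{l:color}
Let $F$ be a finite union of cylinders, and let $u,v:F\rightarrow\zo^n$ be constant on each of these cylinders. Suppose that $L\geq k+2$, and that $u$ and $v$ take each of their values on a set of measure at most $2^{-6L}$. Then there are colorings $h_1,h_2:\zo^n\rightarrow\zo^k$ such that the sets
\[
F_w=\{x\in F\mid h_1(u(x))=h_2(v(x))=w\}
\]
satisfy, for all $w\in\zo^k$ and $\tau\in\zo^L$,
\begin{equation}\label{e:even}
\mu(F_w\cap[\tau])\geq4^{-k}\mu(F\cap[\tau])-4^{-L}.
\end{equation}
\end{lemma}

{\em Proof}. Choose all the values of $h_1$ and $h_2$ independently and uniformly at random. Fix $w$ and $\tau$, and let $Z=\mu(F_w\cap[\tau])$. Each $x\in F$ belongs to $F_w$ with probability $4^{-k}$, so $Z$ has expectation $4^{-k}\mu(F\cap[\tau])$.

The variance of $Z$ is the integral, over $x,x'\in F\cap[\tau]$, of the covariance of the events $x\in F_w$ and $x'\in F_w$. These events are independent unless $u(x)=u(x')$ or $v(x)=v(x')$. Such pairs $(x,x')$ have product measure at most $2\cdot2^{-6L}$, so the variance is at most $2^{1-6L}$.

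By Chebyshev's inequality, (\ref{e:even}) fails with probability at most $2^{1-6L}\cdot2^{4L}=2^{1-2L}$. There are $2^{k+L}$ pairs $(w,\tau)$, and $2^{k+L}\cdot2^{1-2L}<1$.~\QED

\subsection{Producing dependence: the infinite case}

We look for the source inside closed sets that are almost determined by the first $L$ bits.

\begin{definition}
A closed set $P\subseteq\zo^\infty$ is {\rm tame} if there is an integer $r\geq1$ such that, for all sufficiently large $L$, some union $P^{(L)}$ of cylinders of length $L$ contains $P$ and satisfies $\mu(P^{(L)}\setminus P)\leq2^{-L/r}$.
\end{definition}

Cylinders are tame. So is $G(j,N)$: keep only its conditions with $\ell\leq L$, and bound the error by~(\ref{e:tail}) with $L+1$ in place of $N$. The intersection of two tame sets is tame, because we can intersect their approximations and the errors add.

Fix Turing reductions $f_1$ and $f_2$. Let $D_n$ be the set of oracles $x$ with which both reductions produce their first $n$ output bits. For $x\in D_n$, call these two $n$-bit strings $u_n(x)$ and $v_n(x)$. For integers $c,d\geq1$, define
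\begin{align*}
S_c&=\{x\mid \mbox{for all large $n$, } x\in D_n \mbox{ and } C(u_n(x)),\,C(v_n(x))>c\log n\},\\
U_d&=\{x\mid \mbox{for some $n>d$, } x\in D_n \mbox{ and } \dep(u_n(x),v_n(x))>d\log n\}.
\end{align*}
Each $U_d$ is open, since a halting computation reads only finitely many oracle bits. If $x$ belongs to every $U_d$, then $f_1(x)$ and $f_2(x)$ exist and are not finitary-independent.

\begin{proposition}\label{p:step}
For every tame set $P$ and every $d$, there is a $c$ such that $\mu(P\cap S_c)>0$ implies $\mu(P\cap U_d)>0$.
\end{proposition}

{\em Proof}. The constants hidden in $O(\log n)$ below depend only on $f_1$, $f_2$ and the universal machine. Since $U_{d+1}\subseteq U_d$, we may assume that $d$ exceeds them. Let $r$ witness that $P$ is tame, put $c=37rd$, and suppose that $\mu(P\cap S_c)=2\gamma>0$. Take for $n$ a sufficiently large power of $2$, and set
\[
k=2d\log n,\qquad L=3rk.
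\]

\smallskip
{\bf Step 1: Discarding frequent outputs.} Let $a$ be the largest integer with $a/n<\mu(D_n)$. (Under the hypothesis of Theorem~\ref{t:strong}, $a$ is simply $n-1$.) Enumerate cylinders on which the computations of $u_n$ and $v_n$ halt, until their union $E$ has measure greater than $a/n$. Then $\mu(D_n\setminus E)<1/n$.

Call a string \emph{heavy} if it is the value of $u_n$, or of $v_n$, on a subset of $E$ of measure greater than $2^{-6L}$. Let $F$ be the set of $x\in E$ for which neither $u_n(x)$ nor $v_n(x)$ is heavy. The set $F$ and the list of heavy strings can be computed from $(n,a,k,L)$. These four numbers are at most $n$, so they take $O(\log n)$ bits to write.

There are at most $2^{6L+1}$ heavy strings, so each has complexity at most $6L+O(\log n)\leq c\log n$. Hence $F$ contains every $x\in E$ with $C(u_n(x)),C(v_n(x))>c\log n$. Each element of $S_c$ satisfies these two inequalities from some $n$ on, so the measure of the elements of $P\cap S_c$ that satisfy them tends to $2\gamma$. Since $\mu(D_n\setminus E)<1/n$, for large $n$ we have
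\[
\mu(F\cap P)\geq\gamma.
\]

\smallskip
{\bf Step 2: Giving the outputs a common color.} Lemma~\ref{l:color} applies to $F$, $u_n$ and $v_n$. Its conclusion is a decidable property of $(h_1,h_2)$, so exhaustive search finds suitable colorings from $(n,a,k,L)$. Choose $w\in\zo^k$ with $C(w)\geq k$. For $x\in F_w$ we have $w=h_1(u_n(x))=h_2(v_n(x))$, so $w$ has complexity $O(\log n)$ given either output. By Lemma~\ref{l:common},
\[
\dep(u_n(x),v_n(x))\geq k-O(\log n)>d\log n.
\]
Thus $F_w\subseteq U_d$.

\smallskip
{\bf Step 3: Staying in $P$.} Sum~(\ref{e:even}) over the at most $2^L$ cylinders that form $P^{(L)}$, and then remove $P^{(L)}\setminus P$. This gives
\[
\mu(F_w\cap P)\geq\gamma\,4^{-k}-2^{-L}-2^{-L/r}\geq\gamma\,4^{-k}-2\cdot8^{-k},
\]
which is positive for large $n$.~\QED

\medskip

{\em Proof} of {\bf Theorem~\ref{t:strong}.} By hypothesis, every $S_c$ has measure one. We construct tame sets $P_0\supseteq P_1\supseteq\cdots$ of positive measure, starting with $P_0=\zo^\infty$. Given $P_{j-1}$, Proposition~\ref{p:step} shows that $\mu(P_{j-1}\cap U_j)>0$. The open set $U_j$ is a countable union of cylinders, so some cylinder $[\rho]\subseteq U_j$ meets $P_{j-1}$ in positive measure. By~(\ref{e:tail}), if $N$ is large enough, the tame set
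\begin{equation}\label{e:stage}
P_j=P_{j-1}\cap[\rho]\cap G(j,N)
\end{equation}
still has positive measure.

By compactness, some $x$ lies in all the sets $P_j$. For every $j$, this $x$ satisfies $\dim(x)\geq1-1/j$ and $x\in U_j$.~\QED

\begin{remark}
{\rm The source in Theorem~\ref{t:strong} cannot in general be Martin-L\"of random. By van Lambalgen's theorem~\cite{vL}, the even and odd halves of a random sequence are random relative to each other. They are therefore C-superlogarithmic and finitary-independent.}
\end{remark}

\section{If the reductions may depend on the source}

For wtt-reductions, a single source defeats all pairs at once. For $\sigma<1$, the next theorem is~\cite[Theorem~4.9]{CZ}, and taking $f_1$ to be the identity gives~\cite[Theorem~4.8]{CZ}.

\begin{theorem}\label{t:wtt}
For every rational $\sigma\in(0,1]$, there is a sequence $x$ with $\dim(x)=\sigma$ on which no pair of wtt-reductions satisfies all of (a), (b) and (c) in TASK B.
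\end{theorem}

{\em Proof}. {\bf Case 1: $\sigma=1$.} We may assume that a wtt-reduction respects its bound with every oracle, by making it diverge instead of exceeding the bound. Membership in $D_n$ then depends on a fixed finite number of bits. So, for each pair of wtt-reductions, the following sets are open:
\begin{align*}
W&=\{x\mid x\notin D_n \mbox{ for some } n\},\\
V_{c,m}&=\{x\mid\mbox{for some $n\geq m$, } x\in D_n \mbox{ and } \min\{C(u_n(x)),C(v_n(x))\}\leq c\log n\}.
\end{align*}
List the sets $W$, $V_{c,m}$ and $U_d$, for all pairs of wtt-reductions and all positive integers $c,m,d$, as $Y_1,Y_2,\ldots$. Define the sets $P_j$ by~(\ref{e:stage}) again. If $\mu(P_{j-1}\cap Y_j)>0$, take a cylinder $[\rho]\subseteq Y_j$ that meets $P_{j-1}$ in positive measure. Otherwise take $\rho$ to be empty. Let $x\in\bigcap_jP_j$. Then $\dim(x)=1$, and every listed set that does not contain $x$ meets $P_i$ in a null set for all large $i$.

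Suppose that some pair satisfies (a), (b) and (c) on $x$. By (c), $x\notin U_d$ for some $d$, so $\mu(P_i\cap U_d)=0$ for some $i$. Proposition~\ref{p:step} gives a $c$ with $\mu(P_i\cap S_c)=0$. By (a) and (b), $x\notin W\cup V_{c,m}$ for some $m$. Hence some $P_j$ with $j\geq i$ meets $W\cup V_{c,m}$ in a null set. But every sequence outside $W\cup V_{c,m}$ belongs to $S_c$. Therefore $\mu(P_i\cap S_c)\geq\mu(P_j)>0$, a contradiction.

\smallskip
{\bf Case 2: $\sigma<1$.} Take $x$ from Case 1. Form $x'$ by writing the bits of $x$, in order, at the positions $\ell$ with $\lfloor\sigma\ell\rfloor>\lfloor\sigma(\ell-1)\rfloor$, and writing $0$ elsewhere. Then
\[
|C(x'\rest\ell)-C(x\rest\lfloor\sigma\ell\rfloor)|=O(\log\ell),
\]
so $\dim(x')=\sigma$. Any wtt-reduction with oracle $x'$ can be simulated by a wtt-reduction with oracle $x$. Thus $x'$ has the required property.~\QED

\end{document}
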